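\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\G}{\Gamma}
\newcommand{\tilG}{\tilde{\Gamma}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rep}{\mathfrak{rep}}

\title{Existential theories of relatively hyperbolic groups,\\ through visual metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{quote}
{\bf Abstract.} We give a short proof of Dahmani's theorem: a torsion free relatively hyperbolic group has decidable existential theory as soon as its parabolic subgroups do. The proof includes a complete construction of canonical representatives. It rests on the observation that, for most values of $t$, the sets of points from which two given points are seen at visual distance at least $t$ are stable cylinders.
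\end{quote}}

\bigskip

A group has decidable existential theory with parameters when some algorithm, given finitely many equations and inequations with coefficients in the group, tells whether they have a common solution. G.~Makanin found such an algorithm for free groups \cite{Mak}. V.~Diekert, C.~Guti\'errez and C.~Hagenah added rational constraints \cite{DGH}, and Diekert and M.~Lohrey showed that the property passes to free products \cite{DL}. For torsion free hyperbolic groups, E.~Rips and Z.~Sela reduced equations to the free case \cite{RS}. Inequations were then treated by Sela \cite{Sel}, and by F.~Dahmani, whose result covers relatively hyperbolic groups. We give a new proof of the latter.

\begin{theo}[{Dahmani, \cite[Theorem 0.1]{Dah}}]\label{theo;main}
Let $\G$ be a torsion free group, hyperbolic relative to subgroups $P_1,\dots,P_q$. If each $P_i$ has decidable existential theory with parameters, then so does $\G$. This applies in particular, with $q=0$, to every torsion free hyperbolic group.
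\end{theo}

As in \cite{Dah}, the groups $\G$ and $P_i$ are finitely generated, and parameters are given as words in the generators.

The strategy is that of \cite{RS} and \cite{Dah}. Solutions are lifted to the free product of the $P_i$ and a free group, by means of canonical representatives, and inequations become constraints recognized by an automaton. The main difficulty is to find \emph{stable cylinders}: thickenings of geodesics that agree exactly, away from the center, along the sides of finitely many given triangles. Rips and Sela obtain them by rerouting piecewise geodesics through channels. The proof in \cite{Dah} imports a relative version of this construction, in a graph that is not locally finite, from the separate paper \cite{Dacc}. Later treatments of hyperbolic groups \cite{DG,CE} also quote the cylinders of \cite{RS}. Other constructions give cylinders that are stable for all triangles at once, but they assume that the group is hyperbolic and cubulated \cite{LS}, or hyperbolic and residually finite \cite{PSZ}.

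Our cylinders are given by a formula. If $\rho_x$ is the visual metric based at $x$ in the cusped graph of $\G$, we set
\[ \Cyl_t(a,b)=\{x\in\G \ :\ \rho_x(a,b)\geq t\}. \]
Stability, for most $t$, follows from the triangle inequality for $\rho_x$ and the convergence of a geometric series (Proposition \ref{prop;stable}). Parabolic subgroups play no role in this argument.

The rest of the proof also becomes shorter. The automaton only has to compare Gromov products, so the angles, cones, sectors and detours of \cite{Dah} are not needed. Each equation is lifted to a single condition of bounded area, so there is no distinction between regular and singular triangles. We use two results without proof, both also used in \cite{Dah} in some form: the equivalence of the standard definitions of relative hyperbolicity (Theorem \ref{theo;def}), and the theorem of Diekert and Lohrey on free products (Theorem \ref{theo;DL}).

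Several other ingredients are borrowed, although we prove them. Visual metrics and the local-to-global argument of Section \ref{sec;language} are classical \cite{Gro,BH}. Choosing a parameter that suits all the given triangles, slicing a cylinder by a counting function, and joining the centers of the slices are ideas of Rips and Sela. Summing an exponentially decaying error along the legs of a triangle is the mechanism of I.~Mineyev's homological bicombing \cite{Min}. Points from which two others are far apart in a Floyd metric were studied by V.~Gerasimov and L.~Potyagailo \cite{GP}. As far as we know, the use of such level sets as stable cylinders is new.

\section{Systems, relative hyperbolicity, and words}

Throughout, $\G$ is torsion free and hyperbolic relative to $P_1,\dots,P_q$. We discard the trivial $P_i$, so that all of them are infinite. We fix a finite symmetric generating set $S$ of $\G$ that contains generators of each $P_i$.

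\subsection{Triangular systems.}

An existential sentence is effectively equivalent to a finite disjunction of sentences, each saying that a finite system of equations and inequations has a solution. By introducing unknowns for generators, inverses and partial products, one can assume that each condition of such a system has one of the forms
\[ xyz=1, \qquad x=s\quad (s\in S\cup\{1\}), \qquad x\neq 1, \]
where $x,y,z$ are unknowns. We call such a system \emph{triangular}.

\subsection{The cusped graph, and the group $\tilG$.}

The \emph{cusped graph} $X$ of \cite{GM} is obtained from the Cayley graph of $(\G,S)$ as follows. For each $i$ and each coset $gP_i$, add new vertices $(x,k)$, for $x\in gP_i$ and $k\geq1$. Join $x$ to $(x,1)$, join $(x,k)$ to $(x,k+1)$, and join $(x,k)$ to $(y,k)$ when $x^{-1}y\neq 1$ has word length at most $2^k$ in $P_i$. These new vertices span the \emph{horoball} of the coset. An edge path that avoids $\G$ stays in one horoball, and a path can leave a horoball only through its coset.

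The graph $X$ is locally finite and $\G$ acts on it by isometries. \emph{All distances are measured in $X$.} We write $|g|=d(1,g)$ for $g\in\G$, and
\[ (x\cdot y)_w=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big). \]
This Gromov product is $1$-Lipschitz in each of its three variables, and satisfies $(x\cdot y)_w+(w\cdot y)_x=d(w,x)$.

Given a finite set $B\subset\G$ containing $S$, let $F_B$ be the free group with basis $\{e_g: g\in B\}$, and let
\[ \tilG=F_B*P_1*\dots*P_q . \]
This group maps onto $\G$, by $e_g\mapsto g$ and the inclusions of the $P_i$. A \emph{letter} is some $e_g^{\pm1}$, or a non-trivial element of a factor $P_i$. A word is \emph{reduced} if no two consecutive letters are inverse to each other or belong to the same factor $P_i$. Each element of $\tilG$ is given by a unique reduced word, whose number of letters is its \emph{length}. The \emph{value} of a word, or of an element of $\tilG$, is its image in $\G$.

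Each of the next two properties is a standard definition of relative hyperbolicity.

\begin{theo}[{\cite[Theorem 3.25]{GM}, \cite[Theorem 2.34]{Osi}, \cite[Theorem 5.1]{Hru}}]\label{theo;def}
\
\begin{enumerate}
\item[(a)] There is an integer $\delta\geq1$ such that, for all vertices $w,x,y,z$ of $X$,
\begin{equation}\label{eq;hyp}
(x\cdot z)_w\geq\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta .
\end{equation}
\item[(b)] For every choice of $B$, there are an integer $\kappa\geq1$ and a finite set $\calR\subset\tilG$ of elements of value $1$, containing $1$, with the following property. For all $N$, every element of $\tilG$ of value $1$ and length at most $N$ is a product of $\kappa N$ conjugates of elements of $\calR$.
\end{enumerate}
\end{theo}

We fix, once and for all,
\[ \Delta=20\delta,\qquad K=26\Delta,\qquad B=\{g\in\G: |g|\leq 7\Delta\},\qquad M=\#\{g\in\G:|g|\leq10\delta\}. \]

\section{A language for inequations}\label{sec;language}

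The \emph{vertices} of a word are the values $v_0=1,v_1,v_2,\dots$ of its successive prefixes. We say that the word is \emph{straight} if $(v_i\cdot v_k)_{v_j}\leq K$ whenever $i\leq j\leq k$. Reducing a word only deletes terms from its sequence of vertices, and therefore preserves straightness.

We call a set of words \emph{regular} if it is accepted by a finite automaton in which each transition is labeled by one letter, or by a co-finite subset of some $P_i\setminus\{1\}$.

\begin{prop}\label{prop;language}
There is a regular language $\calL$ that contains no word of value $1$, and contains every straight word of value different from $1$.
\end{prop}

The reason is that, seen from $1$, all long elements of $P_i$ lie in nearly the same direction.

\begin{lemma}\label{lem;parab}
If $p,p'\in P_i$, then $(p\cdot p')_1\geq\frac12\big(\min\{|p|,|p'|\}-1\big)-\delta$.
\end{lemma}

\begin{proof}
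Let $z=(1,k)$ in the horoball of $P_i$, with $k$ large. Then $d(1,z)=k$ and $d(p,z)\leq k+1$, so that $(p\cdot z)_1\geq\frac12(|p|-1)$. The same holds for $p'$, and (\ref{eq;hyp}) concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop;language}]
Let $R=2K+10\delta$, and let $U$ be the finite set $\{u\in\G:|u|\leq R\}$. A \emph{block} is a word whose last vertex is outside $U$, and whose other vertices are in $U$. Every word is uniquely written $w_1\cdots w_k w'$, where $k\geq0$, the $w_j$ are blocks, and all vertices of $w'$ are in $U$. Denote by $g_j$ the value of $w_j$.

Call a letter $p\in P_i$ \emph{long} if $|p|>6R$, and choose a long letter $p_i$ in each $P_i$. Only finitely many letters are not long. Consider a block of value $g$. If it ends with a long letter $p\in P_i$, then $g=up$ with $u\in U$, and we define its \emph{model} to be $\hat g=up_i$. Otherwise its model is $\hat g=g$. There are finitely many models. In the first case, Lemma \ref{lem;parab} gives
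\[ (g\cdot\hat g)_1\geq(p\cdot p_i)_1-R\geq R-\delta,\qquad
(g^{-1}\cdot\hat g^{-1})_1\geq(p^{-1}\cdot p_i^{-1})_1-2R\geq R-\delta. \]
For $1\leq j<k$, put $A_j=(g_j^{-1}\cdot g_{j+1})_1$ and $\hat A_j=(\hat g_j^{-1}\cdot\hat g_{j+1})_1$. By at most two applications of (\ref{eq;hyp}), we have $A_j\geq\min\{\hat A_j,R-\delta\}-2\delta$, and likewise with $A_j$ and $\hat A_j$ exchanged. Since $R-\delta>K+4\delta$, it follows that
\begin{equation}\label{eq;models}
A_j\leq K\quad\Longrightarrow\quad \hat A_j\leq K+2\delta\quad\Longrightarrow\quad A_j\leq K+4\delta .
\end{equation}

Let $\calL$ be the set of words such that $\hat A_j\leq K+2\delta$ for all $1\leq j<k$, and such that $k\geq1$ or $w'$ has non-trivial value. To recognize $\calL$, an automaton need only remember the model of the last completed block, if any, and the value in $U$ of what it has read since. It treats all long letters of $P_i$ alike, so $\calL$ is regular. By the first implication of (\ref{eq;models}), $\calL$ contains all straight words of non-trivial value.

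It remains to see that a word of $\calL$ with $k\geq1$ has non-trivial value. Let $y_j=g_1\cdots g_j$. Then $d(y_{j-1},y_j)>R$, and $(y_{j-1}\cdot y_{j+1})_{y_j}=A_j\leq R/2-\delta$ by (\ref{eq;models}). We claim that
\[ (1\cdot y_{j+1})_{y_j}\leq R/2\qquad(0\leq j<k). \]
This is clear for $j=0$. If it holds for $j-1$, then $(y_{j-1}\cdot1)_{y_j}=d(y_{j-1},y_j)-(1\cdot y_j)_{y_{j-1}}>R/2$. But (\ref{eq;hyp}) gives $\min\{(y_{j-1}\cdot1)_{y_j},(1\cdot y_{j+1})_{y_j}\}\leq R/2$, so it holds for $j$.

The claim implies that $|y_{j+1}|\geq|y_j|+d(y_j,y_{j+1})-R>|y_j|$. Hence $|y_k|\geq|y_1|>R$. As the value of $w'$ is in $U$, the value of the whole word is not $1$.
\end{proof}

\section{Canonical representatives from visual metrics}

\subsection{Tubes and visual metrics.}

For $a,b\in\G$, the \emph{tube} $T(a,b)$ is the set of vertices $x$ of $X$ with $(a\cdot b)_x\leq4\delta$. We call $h(x)=d(a,x)$ the \emph{height} of $x$. For $x,y\in T(a,b)$, one has
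\begin{gather}
d(a,b)\leq h(x)+d(b,x)\leq d(a,b)+8\delta, \label{eq;sum}\\
|h(x)-h(y)|\leq d(x,y)\leq|h(x)-h(y)|+10\delta. \label{eq;tube}
\end{gather}
Only the last inequality needs an argument. We have $(x\cdot b)_a\geq h(x)-4\delta$, and similarly for $y$. Thus $(x\cdot y)_a\geq\min\{h(x),h(y)\}-5\delta$ by (\ref{eq;hyp}), which is the inequality. In particular, \emph{a tube contains at most $M$ elements of $\G$ of each height}.

For $x,a,b\in\G$, define
\[ \nu_x(a,b)=2^{-(a\cdot b)_x/(2\delta)},\qquad \rho_x(a,b)=\inf\sum_{j=1}^m\nu_x(a_{j-1},a_j), \]
where the infimum is over all chains $a=a_0,\dots,a_m=b$ in $\G$, with $m\geq1$. The function $\rho_x$ is symmetric and satisfies the triangle inequality. (It does not vanish on the diagonal, which is harmless.) We recall the classical estimate, see \cite[III.H.3.21]{BH}.

\begin{lemma}\label{lem;visual}
One has $\frac12\nu_x\leq\rho_x\leq\nu_x$.
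\end{lemma}

\begin{proof}
The upper bound is clear. We show by induction on $m$ that a chain of sum $\Sigma$ satisfies $\nu_x(a_0,a_m)\leq2\Sigma$. Choose a link such that the part of the chain before it and the part after it both have sum at most $\Sigma/2$. Replace each of these parts, if non-empty, by a single link. By induction, this gives a chain of at most three links, on each of which $\nu_x\leq\Sigma$. At most two applications of (\ref{eq;hyp}) now give $\nu_x(a_0,a_m)\leq2\Sigma$.
\end{proof}

\subsection{Cylinders, and their stability.}

For $t\in[\frac14,\frac12]$ and $a,b\in\G$, we define the \emph{cylinder}
\[ \Cyl_t(a,b)=\{x\in\G:\rho_x(a,b)\geq t\}. \]
It is symmetric in $a$ and $b$, and $\Cyl_t(ga,gb)=g\,\Cyl_t(a,b)$. By Lemma \ref{lem;visual}, for every geodesic $[a,b]$ of $X$,
\begin{equation}\label{eq;sandwich}
\G\cap[a,b]\ \subset\ \Cyl_t(a,b)\ \subset\ T(a,b).
\end{equation}
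So a cylinder is finite and contains $a$ and $b$. For $n\geq1$, let $D(n)$ be an integer $D\geq 0$, computed from $n$, such that
\[ 6nM\sum_{s\geq D}2^{-s/(2\delta)}<\tfrac14 . \]

\begin{prop}[Stability]\label{prop;stable}
Given $3n$ triples in $\G^3$, there is $t\in[\frac14,\frac12]$ such that, for each of these triples $(a,b,c)$, the cylinders $\Cyl_t(a,b)$ and $\Cyl_t(a,c)$ agree in the closed ball of center $a$ and radius $(b\cdot c)_a-D(n)$.
\end{prop}

\begin{proof}
Fix one of the triples, and a point $x\in\G$ of this ball. Write $d(a,x)=\lfloor(b\cdot c)_a\rfloor-s$, where $s\geq D(n)$ is an integer. Then $(b\cdot c)_x\geq s$, and therefore
\[ |\rho_x(a,b)-\rho_x(a,c)|\leq\rho_x(b,c)\leq2^{-s/(2\delta)}. \]
So the values of $t$ for which $x$ belongs to exactly one of the two cylinders form an interval of length at most $2^{-s/(2\delta)}$. This interval is empty unless $x\in T(a,b)\cup T(a,c)$, which leaves at most $2M$ points $x$ for each $s$. Summing over $s$ and over the $3n$ triples, we exclude a set of values of $t$ of measure less than $\frac14$.
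\end{proof}

\subsection{Slices, centers and tracks.}

We fix $t$, and turn cylinders into sequences, following the idea of \cite{RS}. Let $C=\Cyl_t(a,b)$. For $x,z\in C$, let $\sigma(x,z)$ be the sign of $h(x)-h(z)$ if $d(x,z)>\Delta$, and $0$ otherwise. The \emph{rank} of $x\in C$ is
\[ \rk(x)=\sum_{z\in C}\sigma(x,z). \]

\begin{lemma}\label{lem;rank}
Exchanging $a$ and $b$ changes $\rk$ into $-\rk$. If $x,y\in C$ and $h(y)>h(x)+2\Delta$, then $\rk(y)>\rk(x)$.
\end{lemma}

\begin{proof}
If $d(x,z)>\Delta$, then $|h(x)-h(z)|>10\delta$ by (\ref{eq;tube}). By (\ref{eq;sum}), the numbers $h(x)-h(z)$ and $d(b,x)-d(b,z)$ then have opposite signs. This proves the first assertion.

For the second, every $z\in C$ satisfies $h(z)<h(y)-\Delta$ or $h(z)>h(x)+\Delta$, hence $\sigma(y,z)=1$ or $\sigma(x,z)=-1$. In both cases $\sigma(y,z)\geq\sigma(x,z)$, and the inequality is strict for $z=x$.
\end{proof}

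The stabilizer of a non-empty finite subset of $\G$ under left translation is finite, hence trivial. We can thus choose, equivariantly, a point in each such subset, called its \emph{center}. The \emph{slices} of $C$ are the non-empty level sets of $\rk$. Let $x_1,\dots,x_m$ be their centers, in order of increasing rank. These are distinct points of $C$. The \emph{track} from $a$ to $b$ is the sequence
\[ x_0=a,\ x_1,\ \dots,\ x_m,\ x_{m+1}=b. \]
Tracks are equivariant. By Lemma \ref{lem;rank} and (\ref{eq;sum}), they are reversed when $a$ and $b$ are exchanged, and they satisfy
\begin{equation}\label{eq;mono}
h(x_j)\leq h(x_k)+2\Delta\qquad(0\leq j\leq k\leq m+1).
\end{equation}

\begin{lemma}[Steps of a track]\label{lem;steps}
If $x,y$ are consecutive points of a track, then $x^{-1}y$ belongs to $J=B\cup BP_1B\cup\dots\cup BP_qB$.
\end{lemma}

\begin{proof}
If $h(y)-h(x)\leq6\Delta$, then $d(x,y)\leq7\Delta$ by (\ref{eq;mono}) and (\ref{eq;tube}), so $x^{-1}y\in B$. Otherwise, consider the segment of a geodesic $[a,b]$ between the heights $h(x)+3\Delta$ and $h(y)-3\Delta$; it exists by (\ref{eq;sum}). An element $z\in\G$ on this segment would belong to $C$ by (\ref{eq;sandwich}), and would satisfy $\rk(x)<\rk(z)<\rk(y)$ by Lemma \ref{lem;rank}. This is impossible, since $x$ and $y$ are consecutive. So the segment lies in the horoball of some coset $gP_i$. Its ends are within $4\Delta$ of $x$ and $y$ respectively, by (\ref{eq;tube}). Hence $x$ and $y$ are both within $4\Delta$ of $gP_i$, and $x^{-1}y\in BP_iB$.
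\end{proof}

For a real number $\ell$, the \emph{$\ell$-head} of the track is its initial segment $x_0,\dots,x_j$, where $x_j$ is the last center of height at most $\ell$. We take $j=0$ if there is no such center.

\begin{lemma}[Heads of tracks]\label{lem;heads}
If $C=\Cyl_t(a,b)$ and $C'=\Cyl_t(a,c)$ agree in the closed ball of center $a$ and radius $\ell+3\Delta$, then the tracks from $a$ to $b$ and from $a$ to $c$ have the same $\ell$-head.
\end{lemma}

\begin{proof}
The definitions of $h$ and $\sigma$ are the same for $C$ and $C'$. Let $\rk$ and $\rk'$ be the two ranks, and let $E$ be the set of points of $C$, or equivalently of $C'$, of height at most $\ell+2\Delta$. A point of height greater than $\ell+3\Delta$ contributes $-1$ to the rank of every point of $E$. So $\rk-\rk'$ is constant on $E$.

Let $x_j$ be a center of a slice of $C$, with $h(x_j)\leq\ell$. By Lemma \ref{lem;rank}, the sets
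\[ \{y\in C:\rk(y)\leq\rk(x_j)\}\qquad\hbox{and}\qquad\{y\in C':\rk'(y)\leq\rk'(x_j)\} \]
are contained in $E$. They are therefore equal, with the same ordered decomposition into slices. Thus $x_1,\dots,x_j$ are also the first $j$ centers for $C'$. This shows that the first head is an initial segment of the second, and the situation is symmetric.
\end{proof}

\subsection{The representatives.}

For each $g\in J\setminus\{1\}$, choose a word $\mathfrak{j}(g)$ of value $g$, of the form $e$, $ee'$ or $epe'$, where $e,e'$ are letters of $F_B$ and $p$ is a letter of some $P_i$. Since $J$ is symmetric and $g\neq g^{-1}$, we can arrange that $\mathfrak{j}(g^{-1})=\mathfrak{j}(g)^{-1}$. Let $\mathfrak{j}(1)$ be the empty word. The track from $a$ to $b$ then spells the word
\[ w(a,b)=\mathfrak{j}(x_0^{-1}x_1)\,\mathfrak{j}(x_1^{-1}x_2)\cdots\mathfrak{j}(x_m^{-1}x_{m+1}). \]
It depends only on $t$ and $a^{-1}b$, and $w(b,a)=w(a,b)^{-1}$. The \emph{canonical representative} $\rep_t(g)$ of $g\in\G$ is the element of $\tilG$ defined by $w(1,g)$. Its value is $g$. We put
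\[ \lambda(k)=3M(k+8\delta+1)+3,\qquad N(n)=3\lambda\big(2D(n)+6\Delta\big). \]

\begin{theo}\label{theo;rep}
\
\begin{enumerate}
\item[(a)] For all $t$ and $g$, the reduced word of $\rep_t(g)$ is straight, and has length at most $\lambda(|g|)$.
\item[(b)] Given $n$ triples $(g_1,g_2,g_3)\in\G^3$ with $g_1g_2g_3=1$, there is $t$ such that each of the $n$ products $\rep_t(g_1)\,\rep_t(g_2)\,\rep_t(g_3)$ is conjugate in $\tilG$ to an element of length at most $N(n)$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) By (\ref{eq;sum}), the centers on the track from $1$ to $g$ have heights in $[0,|g|+8\delta]$. There are at most $M$ of each height, and each step contributes at most three letters. This bounds the length.

By (\ref{eq;tube}) and (\ref{eq;mono}), for $i\leq j$ we have
\[ h(x_j)-h(x_i)\leq d(x_i,x_j)\leq h(x_j)-h(x_i)+5\Delta . \]
Hence $(x_i\cdot x_k)_{x_j}\leq5\Delta$ for $i\leq j\leq k$. One can assign to each vertex of $w(1,g)$ a point of the track at distance at most $7\Delta$, with non-decreasing indices. Since $5\Delta+3\cdot7\Delta=K$, the word $w(1,g)$ is straight, and so is its reduction.

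(b) Each triple gives a triangle $(a,b,c)=(1,g_1,g_1g_2)$. Choose $t$ by applying Proposition \ref{prop;stable} to these $n$ triangles and their cyclic permutations. Consider one triangle, and put
\[ D'=D(n)+3\Delta,\qquad \ell_a=(b\cdot c)_a,\qquad \ell_b=(c\cdot a)_b,\qquad \ell_c=(a\cdot b)_c . \]
By Lemma \ref{lem;heads}, the two tracks leaving $a$ have the same $(\ell_a-D')$-head. Let $u_a$ be the word it spells, and define $u_b$ and $u_c$ likewise.

Consider the track from $a$ to $b$. By (\ref{eq;mono}), a center in the head at $a$ is at distance less than $\ell_a$ from $a$, and a center in the head at $b$ is at distance less than $\ell_b$ from $b$. As $\ell_a+\ell_b=d(a,b)$, the two heads do not overlap. A center $x$ in neither head satisfies $h(x)>\ell_a-D'$ and $d(b,x)>\ell_b-D'$. By (\ref{eq;sum}), this gives
\[ \ell_a-D'<h(x)<\ell_a+D'+8\delta . \]
There are at most $M(2D'+8\delta+1)$ such centers. Therefore $w(a,b)=u_a\,v_{ab}\,u_b^{-1}$, where $v_{ab}$ has at most $\lambda(2D')$ letters. The same holds for the two other sides, and in $\tilG$ we get
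\[ \rep_t(g_1)\,\rep_t(g_2)\,\rep_t(g_3)=w(a,b)\,w(b,c)\,w(c,a)=u_a\,(v_{ab}v_{bc}v_{ca})\,u_a^{-1}. \qedhere \]
\end{proof}

For a fixed group, one can take $D(n)$, and hence $N(n)$, logarithmic in $n$. The corresponding bounds in \cite{RS,Dah} are linear.

\section{Lifting systems, and conclusion}

Let $\mathcal{E}$ be a triangular system in $\G$, and let $n\geq1$ bound its number of equations. With $\kappa$ and $\calR$ as in Theorem \ref{theo;def}(b), and $k=\kappa N(n)$, consider the following existential formula over $\tilG$:
\[ \Phi(v):\qquad \exists f_1,\dots,f_k\quad\bigvee_{r_1,\dots,r_k\in\calR}\ v=f_1r_1f_1^{-1}\cdots f_kr_kf_k^{-1}. \]
If $\Phi(v)$ holds, then $v$ has value $1$. Conversely, $\Phi(v)$ holds if $v$ has value $1$ and is conjugate to an element of length at most $N(n)$.

The lifted system $\tilde{\mathcal{E}}$ has one unknown $\tilde x$ in $\tilG$ for each unknown $x$ of $\mathcal{E}$. Its conditions are obtained by the substitutions
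\[ xyz=1\ \leadsto\ \Phi(\tilde x\tilde y\tilde z),\qquad
x=s\ \leadsto\ \Phi(\tilde x e_s^{-1}),\qquad
x\neq1\ \leadsto\ \tilde x\in\calL . \]
Here $\tilde x\in\calL$ means that the reduced word of $\tilde x$ is in the language of Proposition \ref{prop;language}.

\begin{prop}\label{prop;lift}
The system $\mathcal{E}$ has a solution in $\G$ if and only if $\tilde{\mathcal{E}}$ has a solution in $\tilG$.
\end{prop}

\begin{proof}
The values of a solution of $\tilde{\mathcal{E}}$ solve $\mathcal{E}$, because $\Phi$ forces the value $1$ and $\calL$ forbids it.

Conversely, take a solution of $\mathcal{E}$. Choose $t$ by Theorem \ref{theo;rep}(b), applied to its relations $xyz=1$, and set $\tilde x=\rep_t(x)$ for each unknown. Then the conditions $\Phi(\tilde x\tilde y\tilde z)$ hold. The others follow from Theorem \ref{theo;rep}(a). If $x=s$, then $\tilde xe_s^{-1}$ has value $1$ and length at most $\lambda(1)+1\leq N(n)$. If $x\neq1$, then the reduced word of $\tilde x$ is straight and has non-trivial value, so it is in $\calL$.
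\end{proof}

We are left with a question about a free product.

\begin{theo}[Diekert, Lohrey, \cite{DL}]\label{theo;DL}
Assume that each $P_i$ has decidable existential theory with parameters, and let $\calL$ be a regular language in the sense of Section \ref{sec;language}. Then the existential theory of $F_B*P_1*\dots*P_q$, with parameters and with constraints ``the reduced word of $x$ is in $\calL$'', is decidable.
\end{theo}

This is the special case of their transfer theorem that is quoted in \cite[Theorem 5.2]{Dah}. In \cite{DL}, automata read one syllable of the free product at a time. Their labels may come from any classes of subsets of the factors for which the existential theories with constraints are decidable. In $P_i$ we use the finite and co-finite subsets, which are defined by equations and inequations with parameters. In $F_B$ we use the rational subsets, as \cite{DGH} allows; the reduced words of $F_B$ leading from one state of an automaton to another form such a subset.

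\paragraph{Proof of Theorem \ref{theo;main}.}
The numbers $\delta$, $M$, $\kappa$, the finite sets $B$ and $\calR$, and the automaton for $\calL$ are finite data that do not depend on the system, so they can be built into the algorithm. Given a triangular system $\mathcal{E}$, compute $N(n)$ and write down $\tilde{\mathcal{E}}$. Theorem \ref{theo;DL} decides whether $\tilde{\mathcal{E}}$ has a solution. By Proposition \ref{prop;lift}, this decides whether $\mathcal{E}$ has one. \hfill$\square$

\end{document}
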